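\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{gehring}{Gehring's Lemma}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{Remark}

\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Multiplicatively form-bounded drifts]{On Harnack's inequality for multiplicatively form-bounded drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kinzebulatov and Vafadar on Harnack's inequality, H\"older continuity and higher integrability of the gradient for the elliptic Kolmogorov operator with multiplicatively form-bounded drift. It uses neither ``Caccioppoli's iterations'' nor the John-Nirenberg inequality, and it needs no hypothesis on the negative part of the divergence of the drift.
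\end{abstract}

\maketitle

\section{Introduction}

\textbf{1.~}How much has to be added to the classical regularity theory in order to treat the equation
\begin{equation}
\label{eq}
Lu=0, \qquad L:=-\nabla\cdot a\cdot\nabla+b\cdot\nabla,
\end{equation}
in $\mathbb R^d$, $d\geq 3$, when the drift $b$ is multiplicatively form-bounded? Our aim is to show that one elementary identity is enough. In what follows $a$ is a symmetric matrix with
\begin{equation}
\tag{$H_{\sigma,\xi}$}
\sigma I\leq a\leq \xi I \quad\text{on }\mathbb R^d, \qquad 0<\sigma\leq\xi<\infty.
\end{equation}
We write $\langle f\rangle:=\int_{\mathbb R^d}f\,dx$ and $\langle f,g\rangle:=\langle fg\rangle$. The norms of $L^p(\mathbb R^d)$ and $L^p(E)$ are $\|\cdot\|_p$ and $\|\cdot\|_{p,E}$, and $(f)_E$ is the mean of $f$ over $E$. Open balls are denoted by $B_r(y)$, with $B_r:=B_r(0)$.

\begin{definition}
We write $b\in\mathbf{MF}_\delta$, and call $b$ multiplicatively form-bounded, when $|b|\in L^1_{\loc}$ and, for some $c_\delta\geq 0$,
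\begin{equation}
\label{mf}
\langle |b|,\varphi^2\rangle\leq\delta\|\nabla\varphi\|_2\|\varphi\|_2+c_\delta\|\varphi\|_2^2, \qquad \varphi\in W^{1,2}(\mathbb R^d).
\end{equation}
\end{definition}

The constant $\delta$ may be arbitrarily large. In exchange, the divergence of $b$ is bounded from above by a form-bounded potential $V\geq 0$:
\begin{equation}
\label{nu}
\dv b\leq V, \qquad \langle V,\varphi^2\rangle\leq\nu\|\nabla\varphi\|_2^2+c_\nu\|\varphi\|_2^2, \quad \varphi\in W^{1,2}(\mathbb R^d), \qquad \nu<2\sigma.
\end{equation}

Condition \eqref{mf} goes back to Sem\"enov \cite{S}, who obtained Gaussian heat kernel bounds from it when $\dv b=0$. Kinzebulatov-Vafadar \cite[Theorem 1]{KV} proved Harnack's inequality, H\"older continuity and an $L^p$ gradient estimate for \eqref{eq}, assuming \eqref{mf}, \eqref{nu} and, in addition, form-boundedness of the negative part of $\dv b$. This is the theorem that we reprove.

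Smaller classes of drifts have been treated under one-sided conditions on the divergence. For $\dv b\leq 0$ and $b$ in a critical Morrey class with exponent greater than $\frac d2$, see Nazarov-Uraltseva \cite{NU}, and for the critical weak Morrey class with exponent $2$, see Chernobai-Shilkin \cite{CS}. For form-bounded $|b|^2$, see Hara \cite{H} and Mayboroda-Pacati \cite{MP}.

\medskip

\textbf{2.~}The drift causes trouble at two places in \cite{KV}.

\smallskip

(a) \textit{Caccioppoli's inequality.} Testing the equation against $v\eta$, with $\eta$ a cut-off function, produces the term $\langle |b||\nabla\eta|,v^2\rangle$. If \eqref{mf} is applied to $v\sqrt{|\nabla\eta|}$, then $|\nabla v|^2$ appears with the weight $|\nabla\eta|$. This weight is not dominated by $\eta$, so the term cannot be absorbed. The remedy in \cite{KV} is an iteration over an increasing sequence of balls (``Caccioppoli's iterations'').

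We take $\eta=\zeta^6$, so that $|\nabla\eta|\leq C\zeta^5$, and use the identity
\begin{equation}
\label{beta}
\zeta^5=30\int_0^1t^2(\zeta-t)_+^2\,dt, \qquad 0\leq\zeta\leq 1.
\end{equation}
We apply \eqref{mf} to each function $(\zeta-t)_+v$ separately. Since $t\leq\zeta$ on its support, the factor $t^2$ can be placed entirely on $\nabla v$. This gives $|\nabla v|^2$ exactly the weight $\eta$, and the term is absorbed at once.

\smallskip

(b) \textit{The lower bound on positive solutions.} In \cite{KV} it is shown that $\log u\in{\rm BMO}$. This takes a second round of Caccioppoli's iterations, together with the hypothesis on the negative part of $\dv b$. The John-Nirenberg inequality and a $\sup$ bound with small exponents then give Harnack's inequality.

We work instead with a logarithm $w$ satisfying $0<w\leq N$, and in the terms containing $b$ and $V$ we simply replace $w$ by $N$. The result is $\sup w\leq C\sqrt N$ on a smaller ball, which for large $N$ is already a lower bound on $u$.

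\medskip

\textbf{3.~}The averaging \eqref{beta} is the one step that we do not know from earlier work. Powers of cut-off functions are used to a similar end in \cite{NU,CS}, where the stronger hypotheses on $b$ allow one to distribute the weight by H\"older's inequality. The remaining ideas are borrowed. The $\sup$ bound is Moser's \cite{M}. The treatment of the logarithm in (b) follows Moser \cite{M} and Kruzhkov \cite{K}; for an estimate of its gradient by a square root, as here, see Guerand-Imbert \cite{GI}. Harnack's inequality is deduced by the maximum point argument of Safonov \cite{Sa}, combined with H\"older continuity as in DiBenedetto \cite{D}. The order of the steps is that of \cite[Sect.\,2]{NU}.

\bigskip

\section{Main result}

As in \cite[Theorem 1]{KV}, the estimates are a priori: $a$ and $b$ are smooth, and hence so are the solutions. Fix $R_0<\infty$.

\begin{definition}
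A constant is generic if it is determined by $d$, $R_0$, $\sigma$, $\xi$, $\delta$, $c_\delta$, $\nu$, $c_\nu$. The letter $C$ stands for generic constants that may change from line to line.
\end{definition}

\begin{theorem}
\label{thm}
Let $a\in(H_{\sigma,\xi})$ and $b\in\mathbf{MF}_\delta$, $\delta<\infty$, be smooth, and let \eqref{nu} hold. There are generic constants $p>2$, $0<\gamma<1$ and $C$ such that every solution $u$ of \eqref{eq} in a ball $B_R(x)$, $R\leq R_0$, satisfies
\begin{equation}
\label{grad}
\big(|\nabla u|^p\big)^{1/p}_{B_{R/2}(x)}\leq \frac CR\,\big(u^2\big)^{1/2}_{B_R(x)}
\end{equation}
and
\begin{equation}
\label{holder}
\osc_{B_r(x)}u\leq C\Big(\frac rR\Big)^\gamma\osc_{B_{R/2}(x)}u, \qquad 0<r<\frac R2.
\end{equation}
If $u\geq 0$ in $B_R(x)$, then also
\begin{equation}
\label{harnack}
\sup_{B_{R/2}(x)}u\leq C\inf_{B_{R/2}(x)}u.
\end{equation}
\end{theorem}

\begin{remark}
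Theorem 1 of \cite{KV} is posed in a bounded domain $\Omega$, with $\dv b=\dv b_+-\dv b_-$ for form-bounded $\dv b_\pm\geq 0$. It follows on taking $R_0={\rm diam}\,\Omega$ and $V=\dv b_+$. The gradient estimate is written there as $\|\nabla u\|_{p,B_{R/2}(x)}\leq C_0$, which presupposes a normalization of $u$, the equation being linear. We may assume $p\leq d$, and then \eqref{grad} gives $\|\nabla u\|_{p,B_{R/2}(x)}\leq C\sup_{B_R(x)}|u|$. The results of \cite{KV} on the Dirichlet problem are not revisited here.
\end{remark}

The proof uses the Sobolev and Poincar\'e inequalities on balls. For \eqref{grad} only, it also uses the following standard fact, see \cite[Ch.\,V]{Gi} or \cite[Theorem 6.38]{GM}.

\begin{gehring}
Let $1\leq q<2$ and $0\leq g\in L^2_{\loc}(B_1)$. Suppose that $(g^2)^{1/2}_{B_r(y)}\leq A\,(g^q)^{1/q}_{B_{2r}(y)}$ whenever $\bar B_{2r}(y)\subset B_1$. Then $(g^p)^{1/p}_{B_r(y)}\leq A'(g^2)^{1/2}_{B_{2r}(y)}$ for the same balls, where $p>2$ and $A'$ depend only on $d$, $q$, $A$.
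\end{gehring}

\bigskip

\section{Caccioppoli's inequality}

The hypotheses of Theorem \ref{thm} on $a$ and $b$ are in force from now on. We need two formulas. The first is the chain rule
\begin{equation}
\label{chain}
L\Phi(v)=\Phi'(v)Lv-\Phi''(v)\,\nabla v\cdot a\cdot\nabla v.
\end{equation}
For the second, let $\eta\geq 0$ be Lipschitz with compact support, and let $f\geq 0$ be smooth near that support. Integration by parts gives $\langle Lf,\eta\rangle=\langle a\cdot\nabla f,\nabla\eta\rangle-\langle b\cdot\nabla\eta+\eta\dv b,f\rangle$, and therefore
\begin{equation}
\label{basic}
-\langle Lf,\eta\rangle\leq\xi\big\langle|\nabla f|,|\nabla\eta|\big\rangle+\big\langle|b||\nabla\eta|+V\eta,f\big\rangle.
\end{equation}

\begin{proposition}
\label{c_prop}
Let $0<r_1<r_2\leq r_1+1$. If $v$ is smooth and $vLv\leq 0$ on $\bar B_{r_2}(y)$, then
$$
\|\nabla v\|_{2,B_{r_1}(y)}\leq\frac{C}{r_2-r_1}\|v\|_{2,B_{r_2}(y)}.
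$$
\end{proposition}

\begin{proof}
Take $y=0$ and put $\ell:=(r_2-r_1)^{-1}\geq 1$,
$$
\zeta(x):=\min\{1,\ell(r_2-|x|)_+\}, \qquad X:=\|\zeta^3\nabla v\|_2, \qquad Y:=\ell\|v\|_{2,B_{r_2}}.
$$
Since $\zeta=1$ on $B_{r_1}$, it suffices to show that $X\leq CY$.

\smallskip

\textit{Step 1 (the drift term).} For $0<t<1$ let $\varphi_t:=(\zeta-t)_+v$. We have $t^2(\zeta-t)_+\leq\zeta^3$ and $|\nabla\zeta|\leq\ell$, so
$$
t^2\|\nabla\varphi_t\|_2\leq X+Y, \qquad \ell\|\varphi_t\|_2\leq Y.
$$
Hence \eqref{mf} gives $\ell t^2\langle|b|,\varphi_t^2\rangle\leq\delta(X+Y)Y+c_\delta Y^2$. Integrating in $t$ and using \eqref{beta}, we obtain
\begin{equation}
\label{drift}
\ell\langle|b|,\zeta^5v^2\rangle\leq 30(\delta+c_\delta)(X+Y)Y.
\end{equation}

\textit{Step 2 (absorption).} By \eqref{chain}, $-L(v^2)\geq 2\sigma|\nabla v|^2$. Apply \eqref{basic} with $f=v^2$ and $\eta=\zeta^6$, noting that $|\nabla\eta|\leq 6\ell\zeta^5$:
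$$
2\sigma X^2\leq 12\xi XY+6\ell\langle|b|,\zeta^5v^2\rangle+\langle V,(\zeta^3v)^2\rangle.
$$
The middle term is estimated by \eqref{drift}. By \eqref{nu}, the last term is at most $\nu(X+3Y)^2+c_\nu Y^2$. Thus $(2\sigma-\nu)X^2\leq C(X+Y)Y$, and $X\leq CY$ because $\nu<2\sigma$.
\end{proof}

\bigskip

\section{Proof of Theorem \ref{thm}}

The function $u(y+r\,\cdot)$ solves \eqref{eq} with coefficients $a(y+r\,\cdot)$ and $rb(y+r\,\cdot)$. These satisfy our hypotheses with the potential $r^2V(y+r\,\cdot)$, the same $\sigma$, $\xi$, $\delta$, $\nu$, and with $rc_\delta$, $r^2c_\nu$ in place of $c_\delta$, $c_\nu$. So it is enough to prove the theorem for $B_R(x)=B_1$, and any further rescaling with $r\leq 1$ preserves the hypotheses.

\subsection{The $\sup$ bound}

\begin{proposition}
\label{sup_prop}
If $w>0$ is smooth and $Lw\leq 0$ on $\bar B_3$, then $\sup_{B_2}w\leq C\|w\|_{2,B_3}$.
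\end{proposition}

\begin{proof}
Put $\chi:=\frac d{d-2}$, $r_n:=2+2^{-n}$ and $A_n:=\|w\|_{2\chi^n,B_{r_n}}$ for $n\geq 0$. By \eqref{chain}, the function $v:=w^{\chi^n}$ satisfies $Lv\leq 0$. Sobolev's inequality and Proposition \ref{c_prop} give
$$
\|v\|_{2\chi,B_{r_{n+1}}}\leq C\big(\|\nabla v\|_{2,B_{r_{n+1}}}+\|v\|_{2,B_{r_{n+1}}}\big)\leq C2^n\|v\|_{2,B_{r_n}},
$$
that is, $A_{n+1}\leq(C2^n)^{\chi^{-n}}A_n$. The product of these factors converges, so $\sup_{B_2}w\leq\limsup_n A_n\leq CA_0$.
\end{proof}

\subsection{The $\inf$ bound}

\begin{proposition}
\label{inf_prop}
There is a generic $0<\theta<1$ with the following property. Let $u\geq 0$ be a smooth solution of \eqref{eq} on $\bar B_{4r}(y)$, $r\leq 1$, and let $m\geq 0$. If $u\geq m$ on at least half of $B_r(y)$ (in measure), then $u\geq\theta m$ on $B_{2r}(y)$.
\end{proposition}

\begin{proof}
We may assume that $y=0$, $r=1$ and $m=1$. For $N\geq 1$, to be chosen below, put
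$$
\theta:=e^{-N}, \qquad \Phi(s):=\log\frac{s+1}{s+\theta}, \qquad w:=\Phi(u).
$$
Then $0<w\leq N$, and $w\leq 1$ on the set $E:=\{u\geq 1\}\cap B_1$. For $s\geq 0$,
$$
\Phi''(s)=\frac1{(s+\theta)^2}-\frac1{(s+1)^2}\geq\Big(\frac1{s+\theta}-\frac1{s+1}\Big)^2=\Phi'(s)^2,
$$
so $-Lw\geq\sigma|\nabla w|^2$ by \eqref{chain}. Apply \eqref{basic} with $f=w$ and $\eta=\zeta^2$, where $\zeta(x):=\min\{1,(4-|x|)_+\}$, and use $w\leq N$:
$$
\sigma\|\zeta\nabla w\|_2^2\leq 2\xi|B_4|^{\frac12}\|\zeta\nabla w\|_2+N\big\langle 2|b|+V,\mathbf 1_{B_4}\big\rangle.
$$
The last integral is bounded by a generic constant, as one sees by taking $\varphi=(5-|x|)_+$ in \eqref{mf} and \eqref{nu}. Therefore $\|\nabla w\|_{2,B_3}\leq C\sqrt N$.

Since $|E|\geq\frac12|B_1|$, Poincar\'e's inequality gives $\|w-(w)_E\|_{2,B_3}\leq C\|\nabla w\|_{2,B_3}$. Also $0<(w)_E\leq 1$. Hence, by Proposition \ref{sup_prop},
\begin{equation}
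\label{root}
\sup_{B_2}w\leq C\|w\|_{2,B_3}\leq C_1\sqrt N,
\end{equation}
where $C_1$ is generic and does not depend on $N$. Now fix $N$ so large that $C_1\sqrt N\leq N-\log 2$. On $B_2$ we get $(u+\theta)^{-1}\leq e^w\leq(2\theta)^{-1}$, which means that $u\geq\theta$.
\end{proof}

\subsection{End of the proof}

Let $u$ be a solution of \eqref{eq} in $B_1$.

\medskip

\textit{H\"older continuity.} Let $\bar B_{4r}(y)\subset B_1$ and $\omega:=\osc_{B_{4r}(y)}u$. The non-negative solutions $u-\inf_{B_{4r}(y)}u$ and $\sup_{B_{4r}(y)}u-u$ add up to $\omega$, so one of them is at least $\omega/2$ on at least half of $B_r(y)$. By Proposition \ref{inf_prop}, $\osc_{B_r(y)}u\leq(1-\frac\theta2)\omega$. Define $\gamma\in\,]0,\frac12[$ by $4^{-\gamma}=1-\frac\theta2$. Repeating this estimate, we find
\begin{equation}
\label{osc}
\osc_{B_r(y)}u\leq 2\Big(\frac r\rho\Big)^\gamma\osc_{B_\rho(y)}u \qquad\text{if } 0<r\leq\rho,\quad \bar B_\rho(y)\subset B_1.
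\end{equation}
The case $y=0$, $\rho=\frac12$ is \eqref{holder}.

\medskip

\textit{Harnack's inequality.} Let $u\geq 0$ and $s:=\frac1{20}$. Any two points of $B_{1/2}$ are joined, within $B_{1/2}$, by $20$ steps of length less than $s$. So \eqref{harnack} will follow once we show that
\begin{equation}
\label{local}
u(z)\leq C\inf_{B_s(z)}u \qquad\text{for all } z\in B_{1/2}.
\end{equation}
We may assume that $u(z)>0$. Define $\beta>0$ by $2^{-\beta}=\theta$, and let $y\in B_s(z)$ be a maximum point of $(s-|x-z|)^\beta u(x)$ over $x\in\bar B_s(z)$. Put $M:=u(y)$ and $\rho:=\frac12(s-|y-z|)$. By the choice of $y$,
\begin{equation}
\label{max}
s^\beta u(z)\leq(2\rho)^\beta M, \qquad 0\leq u\leq 2^\beta M \ \text{ on } B_\rho(y).
\end{equation}
With $\kappa:=2^{-(\beta+2)/\gamma}$, estimate \eqref{osc} gives $\osc_{B_{\kappa\rho}(y)}u\leq M/2$. Hence $u\geq M/2$ on $B_{\kappa\rho}(y)$.

Choose $n\geq 1$ such that $2s\leq 2^n\kappa\rho<4s$, and apply Proposition \ref{inf_prop} successively with $r=2^j\kappa\rho$, $j=0,\dots,n-1$. This is legitimate, since $\bar B_{4r}(y)\subset B_{9s}(z)\subset B_1$ for all these $r$. On $B_{2s}(y)\supset B_s(z)$ we obtain
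$$
u\geq\theta^n\frac M2=2^{-n\beta}\frac M2\geq\Big(\frac{\kappa\rho}{4s}\Big)^\beta\frac M2\geq\frac12\Big(\frac\kappa8\Big)^\beta u(z),
$$
where the last step uses \eqref{max}. This proves \eqref{local}.

\medskip

\textit{The gradient estimate.} Let $\bar B_{2r}(y)\subset B_1$ and $q:=\frac{2d}{d+2}$. Proposition \ref{c_prop} and the Sobolev-Poincar\'e inequality give
$$
\|\nabla u\|_{2,B_r(y)}\leq\frac Cr\|u-(u)_{B_{2r}(y)}\|_{2,B_{2r}(y)}\leq\frac Cr\|\nabla u\|_{q,B_{2r}(y)}.
$$
As $\frac dq-1=\frac d2$, this is the hypothesis of Gehring's Lemma for $g=|\nabla u|$, with a generic $A$. That lemma and Proposition \ref{c_prop} yield a generic $p>2$ such that
$$
\|\nabla u\|_{p,B_{1/10}(y)}\leq C\|\nabla u\|_{2,B_{1/5}(y)}\leq C\|u\|_{2,B_{2/5}(y)}\leq C\|u\|_{2,B_1}, \qquad y\in B_{1/2}.
$$
Covering $B_{1/2}$ by a fixed number of balls $B_{1/10}(y)$, we arrive at \eqref{grad}. \hfill\qed

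\bigskip

\section{Further discussion}

1. Dropping the hypothesis on the negative part of $\dv b$ does enlarge the class of drifts. Let $x':=(x_1,x_2,0,\dots,0)$ and consider
$$
b_\varepsilon(x):=-\frac{x'}{|x'|^2+\varepsilon^2}, \qquad \dv b_\varepsilon=-\frac{2\varepsilon^2}{(|x'|^2+\varepsilon^2)^2}\leq 0,
$$
a regularization of the model drift of \cite{CS}. Since $|b_\varepsilon|\leq|x'|^{-1}=\dv(x'/|x'|)$, integration by parts gives \eqref{mf} with $\delta=2$, $c_\delta=0$. So Theorem \ref{thm} applies with $V=0$, uniformly in $\varepsilon$. However, as $\varepsilon\downarrow 0$ the functions $-\dv b_\varepsilon$ tend to $2\pi$ times the Lebesgue measure on the subspace $\{x'=0\}$. This subspace has zero capacity, so they are not form-bounded uniformly in $\varepsilon$.

\smallskip

2. Estimates \eqref{holder} and \eqref{harnack} remain true for $\nu<4\sigma$. Fix $k\geq 1$ with $(4-\frac2k)\sigma>\nu$. If $w>0$, $Lw\leq 0$ and $v=w^\lambda$ with $\lambda\geq k$, then \eqref{chain} gives $-L(v^2)\geq(4-\frac2k)\sigma|\nabla v|^2$. The proof of Proposition \ref{c_prop} therefore applies to such $v$, and the proof of Proposition \ref{sup_prop}, started from $w^k$, gives $\sup_{B_2}w\leq C\|w\|_{2k,B_3}$. In place of \eqref{root} we get
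$$
\sup_{B_2}w\leq CN^{1-\frac1k}\|w\|_{2,B_3}^{\frac1k}\leq CN^{1-\frac1{2k}},
$$
which is still less than $N-\log 2$ for large $N$. Nothing else changes.

\smallskip

3. One can also reach \eqref{harnack} by quoting deeper results. Condition \eqref{mf} implies the Morrey bound $\langle|b|\mathbf 1_{B_r(y)}\rangle\leq Cr^{d-1}$ for $r\leq 1$. The $L^1$ trace inequality of Maz'ya and Meyers-Ziemer \cite[Sect.\,1.4]{Ma}, \cite{MZ}, which rests on the coarea formula and the boxing inequality, can then take the place of \eqref{drift}. After that, the theorem of DiBenedetto-Trudinger \cite{DT} on De Giorgi classes applies. When $\dv b=0$ and $c_\delta=0$, the Morrey bound also places $b$ in $\mathbf{BMO}^{-1}$ (see \cite{CS,KV2}), a class covered by \cite{SSSZ,H}. None of these results is used above.

\begin{thebibliography}{SSSZ}

\bibitem[CS]{CS} M.\,Chernobai and T.\,Shilkin, Elliptic equations with a singular drift from a weak Morrey space, arXiv:2208.10909.

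\bibitem[D]{D} E.\,DiBenedetto, Harnack estimates in certain function classes, {\em Atti Sem. Mat. Fis. Univ. Modena} \textbf{37} (1989), 173-182.

\bibitem[DT]{DT} E.\,DiBenedetto and N.\,S.\,Trudinger, Harnack inequalities for quasi-minima of variational integrals, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{1} (1984), 295-308.

\bibitem[Gi]{Gi} M.\,Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, {\em Princeton University Press}, 1983.

\bibitem[GM]{GM} M.\,Giaquinta and L.\,Martinazzi, An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs, 2nd ed., {\em Edizioni della Normale}, 2012.

\bibitem[GI]{GI} J.\,Guerand and C.\,Imbert, Log-transform and the weak Harnack inequality for kinetic Fokker-Planck equations, arXiv:2102.04105.

\bibitem[H]{H} T.\,Hara, A refined subsolution estimate of weak subsolutions to second order linear elliptic equations with a singular vector field, {\em Tokyo J. Math.} \textbf{38} (2015), 75-98.

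\bibitem[KV]{KV} D.\,Kinzebulatov and R.\,Vafadar, On divergence-free (form-bounded type) drifts, arXiv:2209.04537.

\bibitem[KV2]{KV2} D.\,Kinzebulatov and R.\,Vafadar, SDEs with critical general distributional drifts: sharp solvability and blow-ups, arXiv:2506.09244.

\bibitem[K]{K} S.\,N.\,Kruzhkov, A priori bounds and some properties of solutions of elliptic and parabolic equations, {\em Mat. Sb.} \textbf{65} (1964), 522-570.

\bibitem[MP]{MP} S.\,Mayboroda and A.\,Pacati, Elliptic theory and dimension drop for operators with divergence-free form-bounded drifts in one-sided chord-arc domains, arXiv:2610.19983.

\bibitem[Ma]{Ma} V.\,Maz'ya, Sobolev Spaces, 2nd ed., {\em Springer}, 2011.

\bibitem[MZ]{MZ} N.\,G.\,Meyers and W.\,P.\,Ziemer, Integral inequalities of Poincar\'e and Wirtinger type for BV functions, {\em Amer. J. Math.} \textbf{99} (1977), 1345-1360.

\bibitem[M]{M} J.\,Moser, A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations, {\em Comm. Pure Appl. Math.} \textbf{13} (1960), 457-468.

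\bibitem[NU]{NU} A.\,I.\,Nazarov and N.\,N.\,Uraltseva, The Harnack inequality and related properties for solutions to elliptic and parabolic equations with divergence-free lower-order coefficients, {\em Algebra i Analiz} \textbf{23} (2011), 136-168.

\bibitem[Sa]{Sa} M.\,V.\,Safonov, Harnack's inequality for elliptic equations and H\"older property of their solutions, {\em Zap. Nauchn. Sem. LOMI} \textbf{96} (1980), 272-287.

\bibitem[S]{S} Yu.\,A.\,Sem\"enov, Regularity theorems for parabolic equations, {\em J. Funct. Anal.} \textbf{231} (2006), 375-417.

\bibitem[SSSZ]{SSSZ} G.\,Seregin, L.\,Silvestre, V.\,\v{S}ver\'ak and A.\,Zlato\v{s}, On divergence-free drifts, {\em J. Differential Equations} \textbf{252} (2012), 505-540.

\end{thebibliography}

\end{document}
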